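\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\abs[1]{\lvert #1\rvert}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\theoremstyle{definition}
\newtheorem{QUE}{Question}
\newcommand\rank{\operatorname{rank}}
\newcommand\lrw{\operatorname{lrw}}
\newcommand\diag{\operatorname{diag}}
\newcommand\F{\mathbb{F}_2}
\newcommand\tr{^{\mathsf T}}
\newcommand\pivot\wedge

\begin{document}
\title[More excluded vertex-minors for linear rank-width]{More excluded vertex-minors for graphs of linear rank-width at most $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal O_k$ be a smallest set of graphs whose exclusion as vertex-minors characterizes linear rank-width at most $k$. Jeong, Kwon, and Oum proved that $\abs{\mathcal O_k}\ge 2^{\Omega(3^k)}$, and their bound is tight for distance-hereditary graphs. We prove that $\abs{\mathcal O_k}\ge 2^{(k-4)3^k}$. The new graphs are obtained recursively, by complementing a large set of vertices in the disjoint union of three smaller excluded vertex-minors.

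The order $k3^k$ of the exponent is optimal for excluded vertex-minors with $O(3^k)$ vertices. More generally, for $1\le r\le k+1$, the number of those having rank-width at most $r$ is $2^{\Theta(r3^k)}$. We also show that $\abs{\mathcal O_k}=2^{\Theta(k3^k)}$ if and only if all graphs in $\mathcal O_k$ have $O(3^k)$ vertices. We do not decide whether these two equivalent statements hold.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Linear rank-width is the path-like version of rank-width, a parameter due to Oum and Seymour~\cite{OS}. For each $k$, the graphs of linear rank-width at most $k$ form a class closed under vertex-minors. We call its excluded vertex-minors \emph{$k$-obstructions}. Thus a $k$-obstruction has linear rank-width larger than $k$, while all its vertex-minors with fewer vertices have linear rank-width at most $k$. Two graphs are \emph{equivalent} if one is isomorphic to a graph locally equivalent to the other. The remaining terms are defined in Section~\ref{sec:prelim}.

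Let $\mathcal O_k$ consist of one graph from each equivalence class of $k$-obstructions. A list of forbidden vertex-minors for linear rank-width at most $k$ has to meet all these classes, so $\mathcal O_k$ is a shortest such list. It is finite by the well-quasi-ordering theorem of Oum~\cite{OumWQO}. Adler, Farley, and Proskurowski~\cite{AFP} showed that $\abs{\mathcal O_1}=3$. For large $k$, the best earlier lower bound known to us is the following.

\begin{THM}[Jeong, Kwon, and Oum~\cite{JKO}]\label{thm:jko}
For $k\ge2$, there are $2^{\Omega(3^k)}$ pairwise non-equivalent $k$-obstructions, each of which is a block graph on $2\cdot 3^k$ vertices.
\end{THM}

Block graphs are distance-hereditary, and the distance-hereditary graphs are the graphs of rank-width at most $1$~\cite{Oum05}. Within this class Theorem~\ref{thm:jko} cannot be improved. By the work of Adler, Kant\'e, and Kwon~\cite{AKK,KK}, the distance-hereditary members of $\mathcal O_k$ have $O(3^k)$ vertices and there are $2^{O(3^k)}$ of them; see also \cite{KKKO,OumSurvey}. We show that general graphs gain a factor of $k$ in the exponent.

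\begin{THM}\label{thm:main}
For every integer $k\ge 0$, there are at least $2^{(k-4)3^k}$ pairwise non-equivalent $k$-obstructions on $2\cdot 3^k$ vertices. In particular,
\[\abs{\mathcal O_k}\ge 2^{(k-4)3^k}.\]
\end{THM}

For obstructions of this size, we determine the order of the exponent under every bound on the rank-width. All $k$-obstructions have rank-width at most $k+1$, so the next theorem covers the whole range between Theorems~\ref{thm:jko} and~\ref{thm:main}.

\begin{THM}\label{thm:range}
Let $C\ge2$ be a constant. For integers $k\ge2$ and $1\le r\le k+1$, the number of graphs in $\mathcal O_k$ with at most $C\cdot 3^k$ vertices and rank-width at most $r$ is $2^{\Theta(r3^k)}$. The implied constants depend only on $C$.
\end{THM}

Let $n_k$ be the largest number of vertices of a $k$-obstruction. Kant\'e, Kim, Kwon, and Oum~\cite{KKKO} proved that $n_k\le 2^{2^{O(k^2)}}$. Our construction can start from any obstruction, and this ties $\abs{\mathcal O_k}$ to $n_k$ as follows.

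\begin{THM}\label{thm:size}
Let $\lambda=\sup_{k\ge0} n_k/3^k\in[2,\infty]$. Then
\[
\frac{\lambda}{2}\le\liminf_{k\to\infty}\frac{\log_2\abs{\mathcal O_k}}{k3^k}
\le\limsup_{k\to\infty}\frac{\log_2\abs{\mathcal O_k}}{k3^k}\le 2\lambda .
\]
In particular, $\abs{\mathcal O_k}=2^{\Theta(k3^k)}$ if and only if $n_k=O(3^k)$.
\end{THM}

Our starting point is the \emph{delta composition} of~\cite{JKO}, which picks one vertex in each of three graphs and joins these vertices by a triangle. We instead pick a set of vertices in each graph and complement the union of the three sets. The key observation is that a constant fraction of the vertices can be placed after the last widest cut of an optimal layout, and that every non-empty set of such vertices may be picked. Each of the $k$ levels of the recursion then offers $2^{\Omega(3^k)}$ choices.

The three-branch argument for the lower bound on the width follows~\cite{JKO}, and goes back to the path-width of trees~\cite{TUK}. Complementing a set in a disjoint union is the operation that defines SC-depth~\cite{GHNOO}. For distance-hereditary graphs, the three graphs being composed correspond to the limbs at a complete bag in~\cite{AKK}.

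Section~\ref{sec:prelim} collects definitions and known lemmas. In Section~\ref{sec:construction} we prove the composition theorem and construct families $\Gamma_t$ of obstructions. Section~\ref{sec:equivalent} bounds the size of an equivalence class in $\Gamma_t$, and Section~\ref{sec:count} proves Theorem~\ref{thm:main}. In Section~\ref{sec:upper} we count graphs of small rank-width and deduce Theorems~\ref{thm:range} and~\ref{thm:size}. Section~\ref{sec:final} states what is left open.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple, all matrices are over the binary field $\F$, and all logarithms are to base $2$. We write $A(G)$ for the adjacency matrix of $G$. The submatrix of a matrix $M$ with rows $X$ and columns $Y$ is $M[X,Y]$, and the restriction of a column vector $s$ to $X$ is $s[X]$.

\subsection*{Vertex-minors}
To \emph{complement} a set $S$ of vertices is to reverse the adjacency of every two distinct vertices of $S$. The graph $G*v$ is obtained from $G$ by complementing the neighborhood of $v$, and this operation is a \emph{local complementation}. For an edge $vw$, let $G\pivot vw=G*v*w*v$. The graphs reachable from $G$ by local complementations are \emph{locally equivalent} to $G$, and their induced subgraphs are the \emph{vertex-minors} of $G$. A vertex-minor missing exactly one vertex of $G$ is \emph{elementary}. Every vertex-minor with fewer vertices than $G$ is a vertex-minor of an elementary one.

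\begin{LEM}[Bouchet~\cite{Bouchet88}]\label{lem:three}
If $vw$ is an edge of $G$, then each vertex-minor of $G$ on $V(G)\setminus\{v\}$ is locally equivalent to one of $G\setminus v$, $G*v\setminus v$, and $G\pivot vw\setminus v$.
\end{LEM}

\subsection*{Linear rank-width and rank-width}
The \emph{cut-rank} of $X\subseteq V(G)$ is
\[\rho_G(X)=\rank A(G)[X,V(G)\setminus X].\]
A set and its complement have the same cut-rank. If $G$ is connected, then only $\emptyset$ and $V(G)$ have cut-rank $0$.

A \emph{layout} of $G$ is an ordering $(v_1,\dots,v_n)$ of $V(G)$. Its \emph{prefixes} are the sets $\{v_1,\dots,v_i\}$ for $0\le i\le n$, and its \emph{width} is the largest cut-rank of a prefix. The \emph{linear rank-width} $\lrw(G)$ is the least width of a layout. We write $L\oplus L'$ for the concatenation of two sequences and $L^{-1}$ for the reverse of $L$.

A \emph{decomposition tree} of $G$ is a rooted tree with leaf set $V(G)$ in which every non-leaf node has two children. We identify a node with the set of leaves below it. The \emph{rank-width} of $G$ is the least $r$ such that, in some decomposition tree, every node has cut-rank at most $r$. A layout gives a decomposition tree whose non-leaf nodes are prefixes, so the rank-width is at most $\lrw(G)$.

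\begin{PROP}[Bouchet~\cite{Bouchet89}; see~\cite{Oum05}]\label{prop:cutrank}
Locally equivalent graphs have the same cut-rank function.
\end{PROP}

Consequently, $\rho_{G'}(X)\le\rho_G(X)$ whenever $G'$ is a vertex-minor of $G$ and $X\subseteq V(G')$.

For a vertex $v$ of $G$, a set $X\subseteq V(G)\setminus\{v\}$, and $\varepsilon\in\F$, put $Y=V(G)\setminus(X\cup\{v\})$ and
\[
M^\varepsilon_{G,v}(X)=
\begin{pmatrix}
\varepsilon & A(G)[\{v\},Y]\\
A(G)[X,\{v\}] & A(G)[X,Y]
\end{pmatrix}.
\]

\begin{LEM}[Oum~\cite{Oum05}]\label{lem:border}
If $vw$ is an edge of $G$ and $X\subseteq V(G)\setminus\{v\}$, then
\[
\rho_{G*v\setminus v}(X)=\rank M^1_{G,v}(X)-1,\qquad
\rho_{G\pivot vw\setminus v}(X)=\rank M^0_{G,v}(X)-1 .
\]
\end{LEM}

A $k$-obstruction $G$ has at least two vertices. It is connected, since layouts of its components can be concatenated. Appending a vertex $v$ to an optimal layout of $G\setminus v$ shows that $\lrw(G)=k+1$. The graph $K_2$ is a $0$-obstruction.

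\section{Constructing excluded vertex-minors}\label{sec:construction}

Let $G_1,G_2,G_3$ be graphs on disjoint vertex sets $V_1,V_2,V_3$, and let $S_i$ be a non-empty subset of $V_i$ for each $i$. The \emph{flip composition} of the pairs $(G_i,S_i)$ is the graph $G$ obtained from the disjoint union $F$ of $G_1,G_2,G_3$ by complementing $S=S_1\cup S_2\cup S_3$. If every $S_i$ is a single vertex, this is a delta composition.

We keep this notation whenever we speak of a flip composition. We always write $s$ for the characteristic vector of a set named $S$. For disjoint $X,Y\subseteq V(G)$ we have
\begin{equation}\label{eq:flip}
A(G)[X,Y]=A(F)[X,Y]+s[X]\,s[Y]\tr .
\end{equation}

A non-empty set $S$ of vertices of a $k$-obstruction $H$ is \emph{admissible} if $H$ has a layout in which every prefix $X$ satisfies
\[
\rank\begin{pmatrix}A(H)[X,V(H)\setminus X] & s[X]\end{pmatrix}\le k+1 .
\]
We say that such a layout \emph{witnesses} $S$. Most of this section is devoted to the following theorem.

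\begin{THM}\label{thm:compose}
Let $G_1,G_2,G_3$ be $k$-obstructions, and let $S_i$ be admissible in $G_i$ for each $i$. Then the flip composition of the pairs $(G_i,S_i)$ is a $(k+1)$-obstruction.
\end{THM}

\subsection{Linear rank-width of a flip composition}

We begin with its cut-rank function.

\begin{LEM}\label{lem:cut}
Let $G$ be a flip composition, let $X\subseteq V(G)$, and let $d=\sum_{i=1}^3\rho_{G_i}(X\cap V_i)$.
\begin{enumerate}
\item We have $d-1\le\rho_G(X)\le d+1$.
\item If some $V_i$ is contained in $X$ or disjoint from $X$, then $\rho_G(X)\ge d$.
\item If one of $V_1,V_2,V_3$ is contained in $X$ and another is disjoint from $X$, then $\rho_G(X)=d+1$.
\item If $X\subseteq V_i$, then $\rho_G(X)=\rank\begin{pmatrix}A(G_i)[X,V_i\setminus X]& s[X]\end{pmatrix}$.
\end{enumerate}
\end{LEM}
\begin{proof}
Let $Y=V(G)\setminus X$ and $D=A(F)[X,Y]$. The matrix $D$ is block diagonal and has rank $d$, so (1) follows from \eqref{eq:flip}.

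Suppose that $V_\ell\subseteq Y$, and take $y\in S_\ell$. The column $y$ of $D$ is zero, and hence the column $y$ of $A(G)[X,Y]$ is $s[X]$. Add it to all other columns indexed by $S\cap Y$. The result is $D$ with one zero column replaced by $s[X]$. Therefore
\[\rho_G(X)=\rank\begin{pmatrix}D&s[X]\end{pmatrix}.\]
This gives (4). It also gives (2), because we may exchange $X$ and $Y$.

If in addition $V_i\subseteq X$, then a vertex of $S_i$ indexes a zero row of $D$ and a non-zero entry of $s[X]$. So $s[X]$ is outside the column space of $D$, which proves (3).
\end{proof}

\begin{LEM}\label{lem:lower}
A flip composition $G$ of three $k$-obstructions has linear rank-width at least $k+2$.
\end{LEM}
\begin{proof}
Let $L$ be a layout of $G$. It induces a layout of each $G_i$, so it has a prefix $X_i$ with $\rho_{G_i}(X_i\cap V_i)\ge k+1$. By symmetry we may assume that $X_1\subseteq X_2\subseteq X_3$. Put $X=X_2$ and $d_i=\rho_{G_i}(X\cap V_i)$, so that $d_2\ge k+1$.

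The set $X$ meets $V_1$ because $X_1$ does, and it does not contain $V_3$ because $X_3$ does not. Since $G_1$ and $G_3$ are connected, $d_1=0$ implies $V_1\subseteq X$, and $d_3=0$ implies $V_3\cap X=\emptyset$. Apply (1), (2), or (3) of Lemma~\ref{lem:cut} according as none, one, or both of $d_1,d_3$ are zero. In each case $\rho_G(X)\ge d_2+1\ge k+2$.
\end{proof}

\subsection{Elementary vertex-minors of a flip composition}

The next lemma handles all three ways of removing a vertex.

\begin{LEM}\label{lem:middle}
Let $G$ be a flip composition of three $k$-obstructions, let $v\in V_2$, and let $G'$ be a vertex-minor of $G$ on $V(G)\setminus\{v\}$. Then $G_2$ has a vertex-minor $G_2'$ on $V_2\setminus\{v\}$ such that
\[
\rho_{G'}(V_1\cup P)\le\rho_{G_2'}(P)+1\qquad\text{for all }P\subseteq V_2\setminus\{v\}.
\]
\end{LEM}
\begin{proof}
The vertex $v$ has a neighbor in $G_2$. It has one in $G$ as well: if $v\in S_2$, then it is adjacent to all of $S_1$, and otherwise it keeps its neighbors from $G_2$. So Lemmas~\ref{lem:three} and~\ref{lem:border} apply to $v$ in both graphs. By these lemmas and Proposition~\ref{prop:cutrank}, the function $\rho_{G'}$ is either $\rho_{G\setminus v}$ or $X\mapsto\rank M^\varepsilon_{G,v}(X)-1$ for some $\varepsilon\in\F$.

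In the first case, \eqref{eq:flip} gives
\[\rho_{G'}(V_1\cup P)\le\rho_{F\setminus v}(V_1\cup P)+1=\rho_{G_2\setminus v}(P)+1,\]
and we take $G_2'=G_2\setminus v$.

In the second case, let $\delta=\varepsilon+s_v$. By Lemma~\ref{lem:border}, $G_2$ has a vertex-minor $G_2'$ on $V_2\setminus\{v\}$ with $\rho_{G_2'}(P)=\rank M^\delta_{G_2,v}(P)-1$ for all $P$. For $X=V_1\cup P$ and $Y=V(G)\setminus(X\cup\{v\})$, we have
\[
M^\varepsilon_{G,v}(X)=M^\delta_{F,v}(X)+
\begin{pmatrix}s_v\\ s[X]\end{pmatrix}
\begin{pmatrix}s_v& s[Y]\tr\end{pmatrix}.
\]
The matrix $M^\delta_{F,v}(X)$ is $M^\delta_{G_2,v}(P)$ with additional zero rows and columns. Hence $\rank M^\varepsilon_{G,v}(X)\le\rank M^\delta_{G_2,v}(P)+1$, which is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compose}]
Let $G$ be the flip composition. By Lemma~\ref{lem:lower}, it is enough to show that each elementary vertex-minor $G'$ of $G$ has linear rank-width at most $k+1$. We may assume that the missing vertex lies in $V_2$. Let $G_2'$ be given by Lemma~\ref{lem:middle}. As $G_2$ is a $k$-obstruction, $G_2'$ has a layout $L_2$ of width at most $k$. For $i\in\{1,3\}$, let $L_i$ be a layout of $G_i$ witnessing $S_i$.

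Consider a prefix $X$ of the layout $L_1\oplus L_2\oplus L_3^{-1}$ of $G'$. If $X$ is a prefix of $L_1$, then $\rho_{G'}(X)\le\rho_G(X)\le k+1$ by Lemma~\ref{lem:cut}(4). The same argument applies to $V(G')\setminus X$ if this set is a prefix of $L_3$. Otherwise $X=V_1\cup P$ for a prefix $P$ of $L_2$, and $\rho_{G'}(X)\le\rho_{G_2'}(P)+1\le k+1$.
\end{proof}

\subsection{Finding many admissible sets}

Let $H$ be a $k$-obstruction and let $L$ be a layout of $H$ of width $k+1$. The \emph{tail} of $L$ is the complement of its largest prefix of cut-rank $k+1$. A \emph{tail of $H$} is the tail of some such layout. Every $k$-obstruction has a tail, and tails are non-empty.

\begin{LEM}\label{lem:admissible}
If $T$ is a tail of a $k$-obstruction $H$, then $H$ has at least $2^{\abs T+k+1}-1$ admissible sets, including all non-empty subsets of $T$.
\end{LEM}
\begin{proof}
Let $T$ be the tail of $L$, and put $U=V(H)\setminus T$ and $A=A(H)$. Since $A[U,T]$ has rank $k+1$, there are exactly $2^{\abs T+k+1}-1$ non-empty sets $S\subseteq V(H)$ such that $s[U]=A[U,T]z$ for some vector $z$. The non-empty subsets of $T$ are among them.

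We check that $L$ witnesses each such $S$. Let $X$ be a prefix of $L$. If $X\subseteq U$, then $s[X]=A[X,T]z$ lies in the column space of $A[X,V(H)\setminus X]$, and appending it leaves the rank at most $k+1$. Otherwise $\rho_H(X)\le k$ by the definition of the tail, and appending one column gives rank at most $k+1$.
\end{proof}

\begin{LEM}\label{lem:tail}
Let $G$ be the flip composition in Theorem~\ref{thm:compose}. If $T$ is a tail of $G_2$, then $T\cup V_3$ is a tail of $G$.
\end{LEM}
\begin{proof}
Let $T$ be the tail of a layout $L_2$ of $G_2$, and let $L_1$ and $L_3$ witness $S_1$ and $S_3$. For every prefix $P$ of $L_2$, Lemma~\ref{lem:cut}(3) gives $\rho_G(V_1\cup P)=\rho_{G_2}(P)+1$. All other prefixes of $L_1\oplus L_2\oplus L_3^{-1}$ have cut-rank at most $k+1$ by Lemma~\ref{lem:cut}(4). So this layout has width $k+2$, and its largest prefix of cut-rank $k+2$ is $V_1\cup(V_2\setminus T)$.
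\end{proof}

We can now define our families. Fix a $j$-obstruction $H$ with $m$ vertices, called the \emph{seed}. Let $W_0=V(H)$ and $W_{t+1}=\{1,2,3\}\times W_t$. The set $\Gamma_t$ of graphs on $W_t$ is defined recursively.
\begin{enumerate}
\item $\Gamma_0=\{H\}$.
\item To obtain a member of $\Gamma_{t+1}$, choose for each $i\in\{1,2,3\}$ a graph in $\Gamma_t$ and an admissible set in it, copy them to $V_i=\{i\}\times W_t$, and take the flip composition.
\end{enumerate}
Members of $\Gamma_t$ are labeled graphs; two of them are equal only if they have the same edges. By induction, Theorem~\ref{thm:compose} shows that the definition makes sense, and together with Lemma~\ref{lem:tail} it gives the following.

\begin{PROP}\label{prop:gamma}
The set $\Gamma_t$ is non-empty. Each of its members is a $(j+t)$-obstruction on $m3^t$ vertices and has a tail of size at least
\[b_t=1+m(3^t-1)/2 .\]
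\end{PROP}

\section{Equivalent graphs in $\Gamma_t$}\label{sec:equivalent}

Since $\Gamma_t$ is very large, we need not decide which of its members are equivalent. An upper bound on the size of an equivalence class is enough.

\begin{PROP}\label{prop:class}
Each graph in $\Gamma_t$ is equivalent to at most $\bigl(\sqrt6\cdot 3^m\, m!\bigr)^{3^t}$ graphs in $\Gamma_t$.
\end{PROP}

We bound separately the contributions of isomorphisms and of local complementations.

\subsection{Permutations preserving the cut-rank function}

Allowing all permutations of $W_t$ would cancel our gain. We therefore show that the cut-rank function determines the recursive partition of $W_t$.

\begin{LEM}\label{lem:parts}
Let $G$ be a flip composition of three connected graphs, each on $p$ vertices. Then $V_1,V_2,V_3$ are precisely the sets of size $p$ having cut-rank at most $1$ in $G$.
\end{LEM}
\begin{proof}
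By Lemma~\ref{lem:cut}(3), each $V_i$ has cut-rank $1$. Let $X$ be any other set of size $p$, and let $I$ be the set of indices $i$ with $\emptyset\ne X\cap V_i\ne V_i$. Then $I\neq\emptyset$, and $\abs I\ne1$ because $p$ divides $\abs X$. By connectivity, $\rho_{G_i}(X\cap V_i)\ge1$ for $i\in I$. Hence $\rho_G(X)\ge2$, by Lemma~\ref{lem:cut}(2) if $\abs I=2$ and by Lemma~\ref{lem:cut}(1) if $\abs I=3$.
\end{proof}

Let $\Pi_0$ be the set of all permutations of $W_0$. Let $\Pi_{t+1}$ consist of the permutations of $W_{t+1}$ of the form
\begin{equation}\label{eq:perm}
(i,w)\mapsto(\sigma(i),\pi_i(w)),
\end{equation}
where $\sigma$ is a permutation of $\{1,2,3\}$ and $\pi_1,\pi_2,\pi_3\in\Pi_t$. From $\abs{\Pi_{t+1}}=6\abs{\Pi_t}^3$ we get
\[\abs{\Pi_t}=6^{(3^t-1)/2}(m!)^{3^t}.\]

\begin{LEM}\label{lem:perm}
Let $G,G'\in\Gamma_t$. If a permutation $\pi$ of $W_t$ satisfies $\rho_{G'}(\pi(X))=\rho_G(X)$ for all $X\subseteq W_t$, then $\pi\in\Pi_t$.
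\end{LEM}
\begin{proof}
We use induction on $t$, the case $t=0$ being trivial. Let $G$ and $G'$ be composed from copies of $G_1,G_2,G_3\in\Gamma_{t-1}$ and $G_1',G_2',G_3'\in\Gamma_{t-1}$, respectively. By Lemma~\ref{lem:parts}, $\pi$ permutes the sets $V_1,V_2,V_3$. So it has the form \eqref{eq:perm} for some permutations $\pi_i$ of $W_{t-1}$.

Fix $i$ and choose $\ell\ne i$. For every $P\subseteq W_{t-1}$, Lemma~\ref{lem:cut}(3) yields
\begin{align*}
\rho_{G_i}(P)+1&=\rho_G\bigl(V_\ell\cup(\{i\}\times P)\bigr)\\
&=\rho_{G'}\bigl(V_{\sigma(\ell)}\cup(\{\sigma(i)\}\times\pi_i(P))\bigr)
=\rho_{G'_{\sigma(i)}}(\pi_i(P))+1 .
\end{align*}
Thus $\pi_i\in\Pi_{t-1}$ by the induction hypothesis.
\end{proof}

\subsection{The number of locally equivalent graphs}

The next lemma is a known consequence of Bouchet's theory of isotropic systems~\cite{Bouchet88}. We give a direct proof.

\begin{LEM}\label{lem:orbit}
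At most $3^n$ graphs are locally equivalent to a given graph on $n$ vertices.
\end{LEM}
\begin{proof}
For a graph $G$ on $V$, let
\[\Lambda(G)=\{(x,y)\in\F^V\times\F^V: y=A(G)x\}.\]
Call a linear map $\phi$ of $\F^V\times\F^V$ \emph{local} if it acts on each pair of coordinates $(x_u,y_u)$ by an invertible $2\times2$ matrix $\phi_u$. The local maps form a group.

Let $v\in V$, let $e_v$ be its unit vector, and let $a=A(G)e_v$. Then $a_v=0$ and $A(G*v)=A(G)+aa\tr+\diag(a)$. The map
\[(x,y)\mapsto(x+y_ve_v,\;y+\diag(a)x)\]
is local. If $y=A(G)x$, then $a\tr x=y_v$, and so
\[
A(G*v)(x+y_ve_v)=\bigl(y+y_va+\diag(a)x\bigr)+y_va=y+\diag(a)x .
\]
Hence this map sends $\Lambda(G)$ onto $\Lambda(G*v)$.

For each $G'$ locally equivalent to $G$, we may therefore choose a local map $\phi$ sending $\Lambda(G)$ onto $\Lambda(G')$. Record the first row of every $\phi_u$. These rows are non-zero, so there are at most $3^n$ records. Suppose that $G'$ and $G''$, with maps $\phi$ and $\psi$, have the same record. Then $\psi\phi^{-1}$ is a local map that leaves $x$ unchanged, so it has the form $(x,y)\mapsto(x,y+\diag(c)x)$. It follows that $A(G'')=A(G')+\diag(c)$. Both adjacency matrices have zero diagonal, and therefore $G'=G''$.
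\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:class}]
Let $G,G'\in\Gamma_t$ be equivalent. Then $G'$ is the image, under a permutation $\pi$ of $W_t$, of a graph locally equivalent to $G$. By Proposition~\ref{prop:cutrank} and Lemma~\ref{lem:perm}, $\pi\in\Pi_t$. By Lemma~\ref{lem:orbit}, for fixed $G$ there are at most $3^{m3^t}\abs{\Pi_t}$ possibilities for $G'$.
\end{proof}

\section{The number of non-equivalent graphs in $\Gamma_t$}\label{sec:count}

We first note that different choices in the definition of $\Gamma_{t+1}$ give different graphs.

\begin{LEM}\label{lem:recover}
A flip composition $G$ and the sets $V_1,V_2,V_3$ determine the pairs $(G_i,S_i)$.
\end{LEM}
\begin{proof}
As $S_1,S_2,S_3$ are non-empty, $S_i$ is the set of vertices of $V_i$ having a neighbor outside $V_i$. Complementing $S_i$ in $G[V_i]$ gives $G_i$.
\end{proof}

Let $N_t$ be the number of equivalence classes that meet $\Gamma_t$.

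\begin{PROP}\label{prop:count}
If the seed is a $j$-obstruction on $m$ vertices, then
\[
\frac{\log N_t}{3^t}\ge\sum_{i=0}^{t-1}\frac{\log(2^{b_i+j+i+1}-1)}{3^i}-\log\bigl(\sqrt6\cdot3^m\,m!\bigr)
\ge m\Bigl(\frac t2-\log m-3\Bigr).
\]
\end{PROP}
\begin{proof}
By Proposition~\ref{prop:gamma} and Lemma~\ref{lem:admissible}, each graph in $\Gamma_i$ has at least $a_i=2^{b_i+j+i+1}-1$ admissible sets. Lemma~\ref{lem:recover} gives $\abs{\Gamma_{i+1}}\ge(a_i\abs{\Gamma_i})^3$, that is,
\[
\frac{\log\abs{\Gamma_{i+1}}}{3^{i+1}}\ge\frac{\log\abs{\Gamma_i}}{3^i}+\frac{\log a_i}{3^i}.
\]
Summing over $i<t$ and applying Proposition~\ref{prop:class}, we obtain the first inequality.

Since $\log a_i\ge b_i\ge m(3^i-1)/2$, the sum is at least $mt/2-3m/4$. Since $m\ge2$, the subtracted term is at most $m(\frac14\log6+\log3+\log m)$. The second inequality follows from $\frac34+\frac14\log6+\log3<3$.
\end{proof}

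Our main theorem is the case of the smallest seed.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the seed $K_2$, so that $j=0$, $m=2$, and $b_i=3^i$. By Proposition~\ref{prop:gamma}, $\Gamma_k$ is a non-empty set of $k$-obstructions on $2\cdot3^k$ vertices. This proves the theorem for $k\le4$, so let $k\ge5$.

We use the first inequality of Proposition~\ref{prop:count} with $t=k$. The first three terms of the sum add up to
\[\log3+\tfrac13\log31+\tfrac19\log4095>4.5,\]
and each of the other $k-3$ terms is at least $1$. The subtracted term is $\log(18\sqrt6)<5.5$. Therefore $\log N_k\ge(k-4)3^k$.
\end{proof}

The same family contains many graphs of small rank-width.

\begin{PROP}\label{prop:lowrank}
For $1\le r\le k+1$, there are at least $2^{(r-6.5)3^k}$ pairwise non-equivalent $k$-obstructions with $2\cdot3^k$ vertices and rank-width at most $r$.
\end{PROP}
\begin{proof}
Take the seed $K_2$, and let $g(t,r)$ be the number of graphs in $\Gamma_t$ of rank-width at most $r$. By Lemma~\ref{lem:admissible}, we may always choose admissible sets of size one. Each composition then adds a triangle as a new block, so we obtain a block graph. As block graphs have rank-width at most $1$, we have $g(t,1)\ge1$ for all $t$.

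Suppose that $G_1,G_2,G_3$ have rank-width at most $r$, and let $G$ be a flip composition of them. Combine their optimal decomposition trees by adding the nodes $V_1\cup V_2$ and $V(G)$. By Lemma~\ref{lem:cut}(1), every node has cut-rank at most $r+1$ in $G$. Each graph in $\Gamma_t$ has at least $2^{3^t}$ admissible sets, so Lemma~\ref{lem:recover} gives
\[g(t+1,r+1)\ge\bigl(2^{3^t}g(t,r)\bigr)^3 .\]
By induction on $r$, we get $g(k,r)\ge2^{(r-1)3^k}$ whenever $r\le k+1$. By Proposition~\ref{prop:class}, an equivalence class contains at most $2^{5.5\cdot3^k}$ of these graphs.
\end{proof}

\section{The number of graphs of bounded rank-width}\label{sec:upper}

Ne\v set\v ril, Ossona de Mendez, Rabinovich, and Siebertz~\cite{NORS} encoded graphs of linear rank-width at most $r$ with $O(r^2)$ bits per vertex. For our upper bounds we need $O(r)$ bits per vertex. We use bilinear products of labeled graphs, as in Courcelle and Kant\'e~\cite{CK}, and shorten the labels one coordinate at a time.

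\begin{PROP}\label{prop:encode}
Let $n,r\ge1$. Up to isomorphism, at most $2^{(4r+5)n}$ graphs on $n$ vertices have rank-width at most $r$, and at most $2^{(2r+6)n}$ have linear rank-width at most $r$.
\end{PROP}
\begin{proof}
A \emph{piece} of \emph{dimension} $q$ is a graph in which each vertex $u$ has a label $c(u)\in\F^q$. We consider programs that act on a stack of pieces by three kinds of instructions.
\begin{itemize}
\item \textsc{New} pushes a one-vertex piece of dimension $1$ with label $(1)$.
\item \textsc{Join}$(B)$ applies when the top two pieces have dimensions $q_1,q_2$ and $B$ is a $q_1\times q_2$ matrix. It replaces them by their disjoint union, and joins $u$ in the first to $v$ in the second exactly when $c(u)\tr Bc(v)=1$. The new labels are $(c(u),0)$ and $(0,c(v))$ in $\F^{q_1+q_2}$.
\item \textsc{Drop}$(z)$ applies when the top piece has dimension $q$ and $0\ne z\in\F^q$. Let $p$ be the last index with $z_p=1$. Each label $c(u)$ is replaced by $c(u)+c(u)_pz$, and then its $p$-th coordinate, now zero, is deleted.
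\end{itemize}

Let $G$ be a graph on $n$ vertices. A piece \emph{describes} $X\subseteq V(G)$ if its graph is $G[X]$ and there are \emph{representatives} $x_1,\dots,x_q\in X$ with the following property: in $A(G)[X,V(G)\setminus X]$, the row of each $u\in X$ is the linear combination of the rows of $x_1,\dots,x_q$ with coefficient vector $c(u)$.

The piece made by \textsc{New} describes a single vertex. Suppose that two pieces describe disjoint sets $X_1,X_2$ with representatives $x_1,\dots,x_{q_1}$ and $y_1,\dots,y_{q_2}$. For $u\in X_1$ and $v\in X_2$,
\[
A(G)_{uv}=\sum_{p}c(u)_p\,A(G)_{x_pv}=\sum_{p,p'}c(u)_p\,A(G)_{x_py_{p'}}\,c(v)_{p'} .
\]
So \textsc{Join} with the matrix $(A(G)_{x_py_{p'}})$ gives a piece describing $X_1\cup X_2$. Finally, if a piece describes $X$ and $z$ is a linear dependence among the rows of its representatives, then \textsc{Drop}$(z)$ gives a piece describing $X$ with one representative fewer.

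Take a decomposition tree of $G$ whose nodes have cut-rank at most $r$, and traverse it in postorder. Apply \textsc{New} at each leaf and \textsc{Join} at each other node. After each of these steps, apply \textsc{Drop} until the rows of the representatives are independent. The resulting piece for a node $X$ has dimension $\rho_G(X)\le\min(\abs X,r)$. The final piece is $G$ and has dimension $0$. Thus the program has $n$ instructions \textsc{New}, $n-1$ instructions \textsc{Join}, and $n$ instructions \textsc{Drop}, and it determines $G$ up to isomorphism.

There are fewer than $3^{3n}<2^{5n}$ possible sequences of instruction names, and such a sequence determines the sizes of all the parameters $B$ and $z$. It remains to bound their total number of entries. Each $z$ has at most $2r$ entries. For the matrices, order the leaves as they are visited. At a node with children $X_1,X_2$, match the $q_1q_2$ entries of $B$ with the pairs formed by one of the last $q_1$ leaves of $X_1$ and one of the first $q_2$ leaves of $X_2$. The two leaves in such a pair are less than $2r$ positions apart, and the node is their lowest common ancestor. So all the matrices together have at most $2rn$ entries. The total is at most $4rn$, which proves the first bound.

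If $\lrw(G)\le r$, we use the tree given by an optimal layout, in which each non-leaf node has a leaf as a child. Then each $B$ has at most $r$ entries and each $z$ has at most $r+1$. The total is at most $(2r+1)n$, which proves the second bound.
\end{proof}

Both bounds also hold for connected graphs with at least two and at most $n$ vertices. Indeed, adding isolated vertices changes neither width, and keeps non-isomorphic such graphs non-isomorphic.

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Proposition~\ref{prop:encode} gives the upper bound $2^{(4r+5)C3^k}$. If $r\ge7$, then $r-6.5\ge r/14$, and Proposition~\ref{prop:lowrank} gives the lower bound. If $r\le6$, the lower bound follows from Theorem~\ref{thm:jko}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Every $k$-obstruction has linear rank-width $k+1$. By Proposition~\ref{prop:encode},
\[\log\abs{\mathcal O_k}\le(2k+8)n_k\le(2k+8)\lambda3^k,\]
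and so the limit superior is at most $2\lambda$.

Now fix $j$, and take a $j$-obstruction on $n_j$ vertices as the seed. For $k\ge j$, Propositions~\ref{prop:gamma} and~\ref{prop:count} give
\[
\log\abs{\mathcal O_k}\ge n_j3^{k-j}\Bigl(\frac{k-j}{2}-\log n_j-3\Bigr).
\]
Hence the limit inferior is at least $n_j/(2\cdot3^j)$. Taking the supremum over $j$ completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:final}

We have shown that every list of forbidden vertex-minors for linear rank-width at most $k$ has at least $2^{(k-4)3^k}$ members. Since pivoting is a sequence of local complementations, the same bound holds for lists of forbidden pivot-minors.

Our matching upper bound covers only obstructions with $O(3^k)$ vertices, and we have not been able to remove this restriction. By Theorem~\ref{thm:size}, removing it is equivalent to a positive answer to the following question.

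\begin{QUE}
Does every $k$-obstruction have $O(3^k)$ vertices?
\end{QUE}

Theorem~\ref{thm:compose} and Lemma~\ref{lem:admissible} imply that $n_{k+1}\ge3n_k$, so the sequence $n_k/3^k$ is non-decreasing. We know of no $k$-obstruction with more than $2\cdot3^k$ vertices. By Theorem~\ref{thm:size}, a single such graph would raise the coefficient of $k3^k$ in Theorem~\ref{thm:main} for all large $k$. If there is none, then the exponent in Theorem~\ref{thm:main} is within a factor of $4+o(1)$ of $\log\abs{\mathcal O_k}$.

\end{document}
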